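# A three-velocity law for matter waves in a Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a massive relativistic particle, the product of the phase and group velocities is the squared speed of light. A recent experiment on one-dimensional lattice bosons reported an analogue, $v_s^2=(\pi/2)v_pv_g$, together with a hierarchy $v_p>v_s>v_g$. Both were derived only at leading order in the ratio $J/U$ of tunneling to interaction. Here, we replace this relation by $v_pv_g\arccos(v_g^2/v_s^2)=(v_s^4-v_g^4)^{1/2}$. For the dispersion used to interpret the experiment, we prove that the new law holds to 1.1% and that the hierarchy is strict, at every integer filling and every nonzero gap. We then treat the full Bose-Hubbard chain at small $J/U$, without an occupation cutoff or a quasiparticle approximation. We prove that the fundamental harmonic of its linear response to a quench has an Airy front whose envelope and fringes move at exactly $v_g$ and $v_p$. In this model the constant $\pi/2$ fails at first order in $J/U$, and the new law reduces that error more than sixteenfold.

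---

How many independent speeds does a correlated quantum medium have? Locality limits the spreading of a disturbance [1], but it does not limit the motion of interference fringes inside the disturbance. For a relativistic particle, the two motions are tied together by $v_pv_g=c^2$. A Mott insulator has massive excitations too, but they live on a lattice and they interact, so it is not evident what replaces this identity.

Correlation fronts in the Bose-Hubbard (BH) chain have been observed [2] and described with free fermionic doublons and holons, which give an Airy profile [3]. The distinction between envelope and fringe velocities was established in quasiparticle theories [4], in simulations [5,6] and in experiment [7]. Yu *et al.* [8] recently measured both velocities together with the sound velocity $v_s$. They found $v_p>v_s>v_g$ and $v_s^2\simeq(\pi/2)v_pv_g$, and derived these relations for $U\gg J$. However, the constant $\pi/2$ cannot persist where the three velocities merge. Nor, to our knowledge, has the two-velocity front been proved for the interacting model. The high-order calculations of its spectrum [9,10] are formal series. The closest rigorous work [11] constructs quasiparticles and scattering states for bounded perturbations, and does not determine a correlation front.

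Here, we address both points. We derive a relation among the three velocities that covers the whole range from a closing gap to the deep insulator, with an explicit error bound. We then prove that, at strong coupling, these velocities govern the one-body correlation function of the full BH chain at arbitrarily long times, and we compute their corrections. The proofs are in the Supplementary materials.

We consider the chain at integer filling $n\ge1$,

$$
H=-J\sum_j\left(a_j^\dagger a_{j+1}+\mathrm{H.c.}\right)+\frac U2\sum_j(\hat n_j-n)^2 .\tag{1}
$$

We set $\hbar$, $U$ and the lattice spacing to one, and write $x=J/U$ and $p=4n+2$. Let $\omega(k)$ be the energy of a doublon and a holon with opposite momenta, $\Delta=\omega(0)$ the gap, and $k^*\in(0,\pi)$ a point where $\omega'$ is largest. Following Ref. [8], the velocities are

$$
v_g=\omega'(k^*),\qquad v_p=\frac{\omega(k^*)}{k^*},\qquad v_s^2=\Delta\,\omega''(0).
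$$

The last definition means that $\omega^2\simeq\Delta^2+v_s^2k^2$ at small $k$. We also define

$$
R=\frac{v_s^2}{v_pv_g},\qquad y=\frac{v_g^2}{v_s^2},\qquad \Phi(y)=\frac{\arccos y}{\sqrt{1-y^2}} .
$$

Our first result concerns any dispersion of the form

$$
\omega^2=\Delta^2+v_s^2\left(q^2+\lambda q^4\right),\qquad q=2\sin\frac k2,\qquad \Delta>0,\quad 0\le\lambda<\frac1{12}.\tag{2}
$$

For every such dispersion, $v_p>v_s>v_g$ and

$$
1\le\frac{\Phi(y)}{R}\le1+2\lambda\left(1-y+\tfrac92\lambda\right)^2 .\tag{3}
$$

Thus, up to the error in Eq. (3), $R=\Phi(y)$, or

$$
\boxed{\;v_pv_g\,\arccos\frac{v_g^2}{v_s^2}=\sqrt{v_s^4-v_g^4}\;}\tag{4}
$$

This law contains only the three velocities. It reduces to $v_s^2=(\pi/2)v_pv_g$ for $v_g\ll v_s$ and to the relativistic identity $v_s^2=v_pv_g$ for $v_g\to v_s$. It is exact for $\lambda=0$, which is the familiar dispersion of the transverse-field Ising chain [12]. Since $\Phi$ decreases from $\pi/2$ to $1$, Eq. (3) also shows that $\pi/2$ is a strict upper bound on $R$.

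The analysis of Ref. [8] rests on the $n=1$ case of the free-fermion dispersion [3]

$$
\omega^2=(1-px\cos k)^2+(p^2-4)\,x^2\sin^2k ,\tag{5}
$$

whose gap is $1-px$. It has the form (2), and we find

$$
1\le\frac{\Phi(y)}R\le1+\frac{16}{1485}<1.011\qquad\text{for all } n\ge1,\ 0<x<1/p .\tag{6}
$$

Over the same range, the error of the constant $\pi/2$ grows to 57%.

We next turn to the full Hamiltonian (1), since Eq. (5) is an approximation to it. A ring of $L$ sites is prepared in the ground state at tunneling $x+\delta$ and evolves at tunneling $x$. We take the derivative of $G^{(1)}(r,t)=\langle a_r^\dagger a_0\rangle_t$ at $\delta=0$ and keep its frequencies between $U/2$ and $3U/2$. This is the band seen in quench spectroscopy. Let $g(r,t)$ be the limit of this signal as $L\to\infty$.

Our second result is that, for each $n$, there is an $x_0>0$ such that the following statements hold for $0<x<x_0$. The limit $g$ and the exact dispersion $\omega$ exist, and $k^*$ is unique. As $t\to\infty$ with $\zeta=(r-v_gt)/(\beta t)^{1/3}$ bounded,

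$$
g(r,t)=\frac{\mathcal A}{(\beta t)^{1/3}}\Big\{\mathrm{Ai}(\zeta)\,\sin\!\big[k^*(r-v_pt)+\vartheta\big]+o(1)\Big\},\tag{7}
$$

where $\beta=-\omega'''(k^*)/2>0$, $\mathcal A=4n(n+1)+O(x)$ and $\vartheta=O(x)$. For every $v>v_g$ there are $C,\kappa>0$ such that

$$
|g(r,t)|\le Ce^{-\kappa(r-vt)}\qquad(r\ge1,\ t\ge0).\tag{8}
$$

The doublon-holon interaction therefore changes the amplitude and phase of the front, but changes neither velocity at any order in $x$. The fringes outrun the envelope, yet the signal is exponentially small outside the cone set by $v_g$.

In the same range the exact velocities obey $v_p>v_s>v_g$, and

$$
R=\frac\pi2-\Big(p+\frac{2\pi-4}{p}\Big)x+O(x^2)=\Phi(y)-\frac{2\pi-4}{p}\,x+O(x^2).\tag{9}
$$

The relation of Ref. [8] is thus correct in the limit $x\to0$, but fails at first order. Equation (4) reduces the first-order error by the factor $1+p^2/(2\pi-4)$, which is about 17 for $n=1$ and 45 for $n=2$.

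At unit filling we can go further by using the series of Ejima *et al.* [10]. When that series is squared, all powers of $\cos k$ above the second cancel through order $x^5$. The exact dispersion therefore has the form (2) to this order. For the resulting fifth-order dispersion, Eq. (4) holds to 1.8% for all $U/J\ge10$. The exact ratio has the expansion

$$
R=\frac\pi2-\frac{16+\pi}{3}\,x+\frac{32+80\pi}{9}\,x^2-\frac{8048+534\pi}{81}\,x^3+O(x^4).\tag{10}
$$

These corrections matter in the experiment. The value $U/h=2.15$ kHz of Ref. [8], with the bare tunneling $J/h\approx0.09$ kHz of its lattice, gives $U/J\approx25$. There Eq. (10) gives $R\approx1.36$, and the shift from $\pi/2$ is comparable to the 15% uncertainty quoted for $v_g$.

The way $v_s$ was measured may also hide the shift. It was obtained as $\Delta\xi$, with $\xi$ the correlation length. As a heuristic estimate, identify $1/\xi$ with the smallest imaginary wave number at which Eq. (5) vanishes. Then $\Delta\xi$ scales as $U/\ln(U/J)$ rather than $\sqrt{UJ}$. At $U/J=25$ this gives $(\Delta\xi/v_s)^2\approx1.17$, which raises the apparent ratio to about $1.59$. We have not reanalyzed the data. Reading $v_s$ from the curvature of the measured dispersion would test Eq. (4) directly.

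In conclusion, the constant $\pi/2$ is one end of a law that links the three velocities at every gap, and the two-velocity front is a rigorous property of the strongly interacting BH chain. The two results have different ranges. Equation (6) is a statement about the dispersion (5). At unit filling that approximation is justified for $U/J>8$ [3], and its gap closes at $U/J=6$ rather than at the true transition near $3.3$ [5]. Equations (7)–(9) concern the full model, but only for small $J/U$, with a threshold $x_0$ that we have not estimated. The true critical region remains open, as do strong quenches, in which different pairs collide.

**Data availability:** No experiments or simulations were performed. All numbers computed here follow from the stated formulas.

## Supplementary materials

### Velocities at arbitrary gap

We first need two properties of $\Phi(u)$. With $u=\cos\theta$, we have $\Phi=\theta/\sin\theta$. The derivative of $(2+\cos\theta)\theta/\sin\theta$ has the numerator

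$$
(2+\cos\theta)\sin\theta-\theta(1+2\cos\theta).
$$

This vanishes at $\theta=0$ and has derivative $2\sin\theta\,(\theta-\sin\theta)\ge0$. Hence $(2+u)\Phi(u)$ decreases with $u$, and $\Phi\ge3/(2+u)$, which is the classical Cusa-Huygens inequality. Using $(1-u^2)\Phi'=u\Phi-1$, we obtain for $-\frac12<u<1$

$$
-\frac{\Phi'}{\Phi}=\frac{1/\Phi-u}{1-u^2}\le\frac{2}{3(1+u)}\le\frac1{1+2u}.
$$

Hence $\sqrt{1+2u}\,\Phi(u)$ increases on this interval, up to the value $\sqrt3$.

Now take the dispersion (2), and put $c=\cos k^*$ and $\mu=4\lambda(1-c)$. At $k^*$ we have $\omega''=0$, so $(\omega^2)'=2k^*v_pv_g$ and $(\omega^2)''=2v_g^2$. Evaluating these derivatives from Eq. (2) gives

$$
R=\frac{\Phi(c)}{1+\mu},\qquad y=c+\mu(1+2c).\tag{S1}
$$

Since $(1-c)(1+2c)\le\frac98$, we have $c\ge y-\frac92\lambda>-\frac38$. Thus $1+2c>0$ and $y\ge c$. Moreover,

$$
1-y=(1-c)\,[1-4\lambda(1+2c)]>0,
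$$

which proves $v_g<v_s$.

Equation (S1) gives $1+2y=(1+2c)(1+2\mu)$. The second monotonicity property then yields

$$
\Phi(c)\le\sqrt{1+2\mu}\;\Phi(y)\le(1+\mu)\Phi(y),
$$

so $R\le\Phi(y)$. The first yields

$$
\frac{\Phi(y)}R\le\frac{(1+\mu)(2+c)}{2+y}=1+\frac{4\lambda(1-c)^2}{2+y}.\tag{S2}
$$

With $1-c\le1-y+\frac92\lambda$, this proves Eq. (3). Finally,

$$
\frac{v_p^2}{v_s^2}=\frac1{yR^2}\ge\frac1{y\,\Phi(y)^2}\ge\frac{1+2y}{3y}>1 .
$$

### Application to the free-fermion dispersion

Equation (5) equals Eq. (2) with

$$
\Delta=1-px,\qquad v_s^2=px-4x^2,\qquad \lambda=\frac{x^2}{v_s^2}<\frac1{p^2-4}\le\frac1{32}.
$$

At $\cos k=px$ one finds $\omega'^2=p^2x^2(1-4x^2)\ge(p^2-4)x^2$. Therefore $y\ge(p^2-4)\lambda\ge32\lambda$, and the error in Eq. (3) is at most

$$
\frac y{16}\Big(1-\frac{55}{64}y\Big)^2\le\frac1{16}\cdot\frac{64}{55}\cdot\frac4{27}=\frac{16}{1485}.
$$

This proves Eq. (6). As $px\to1$, the bound $y\ge(p^2-4)\lambda$ forces $y\to1$. Then $c\to1$, and $R\to1$ by Eq. (S1).

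### Strong-coupling expansion uniform in the system size

We use the exponential ansatz of Refs. [11,13], with a weight that controls the unbounded occupations. Constants $C$ depend only on $n$ unless stated otherwise.

Give each bond $b=\{j,j+1\}$ its own complex coupling with $|x_b|\le\rho$, so that

$$
H=H_0+\sum_bx_bT_b,\qquad T_b=-(a_j^\dagger a_{j+1}+\mathrm{H.c.}).
$$

Label Fock states by $\sigma_j=n_j-n$. Their energy is $E(\sigma)=\frac12\sum_j\sigma_j^2$ and their charge is $\sum_j\sigma_j$. Each charge sector is finite dimensional. We use the $\ell^1$ norm $\|\cdot\|$ in this basis and the induced operator norm.

The operators $B_\sigma=\prod_{j:\sigma_j\ne0}|n+\sigma_j\rangle\langle n|_j$ commute with one another. They satisfy $B_\sigma|0\rangle=|\sigma\rangle$ and $[H_0,B_\sigma]=E(\sigma)B_\sigma$. Define

$$
S=\sum_{\sigma\ne0\text{ neutral}}s_\sigma B_\sigma,\qquad \|S\|_*=\max_j\sum_{\sigma:\,\sigma_j\ne0}E(\sigma)|s_\sigma|,\qquad \tilde O=e^{-S}Oe^S .
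$$

For a set $X$ of at most two sites, let $w_X(\sigma)=1+\sum_{j\in X}|\sigma_j|$. This weight is submultiplicative. For $\sigma\neq0$ it obeys

$$
w_X(\sigma)\le4E(\sigma),\qquad \sum_{b\text{ meeting supp}\,\sigma}w_b(\sigma)\le8E(\sigma).\tag{S3}
$$

Let $O$ be $a_j$, $a_j^\dagger$, $a_i^\dagger a_j$ or $T_b$, with support $X$. Then $O$ is bounded from $\ell^1(w_X)$ to $\ell^1$. Only the terms of $S$ that meet $X$ enter $\tilde O$. If $\|S\|_*\le1$, their sum has norm at most 8 on both spaces. Hence

$$
\|\tilde O|\sigma\rangle\|\le Cw_X(\sigma).\tag{S4}
$$

The vector $\Omega=e^S|0\rangle$ is an eigenvector of $H$ exactly when

$$
E(\sigma)s_\sigma=-\sum_bx_b\langle\sigma|\tilde T_b|0\rangle\qquad(\sigma\ne0).\tag{S5}
$$

Fix a site $j$, and sum the modulus of the right side over all $\sigma$ with $\sigma_j\ne0$. The two bonds containing $j$ contribute at most $C\rho$, by Eq. (S4). For any other bond, deleting from $S$ the terms with $\tau_j\neq0$ leaves site $j$ unexcited. This deletion changes $\tilde T_b|0\rangle$ by at most $C\sum w_b(\tau)|s_\tau|$, where $\tau$ meets $b$ and $\tau_j\ne0$. By Eq. (S3), the sum over $b$ is again at most $C\rho$.

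Equation (S5) thus defines a holomorphic map from the unit ball of $\|\cdot\|_*$ into the ball of radius $C\rho$. By Cauchy's estimate it contracts the ball of radius $\frac12$ when $\rho$ is small, independently of $L$. We fix such a $\rho$. The fixed point $S$ is analytic in the couplings.

Let $E_0$ be the eigenvalue of $\Omega$, and let $\mathcal H=\tilde H-E_0$. Since $\mathcal H|0\rangle=0$, we have $\mathcal H=H_0+W$ with

$$
W|\sigma\rangle=\sum_{b\text{ meeting supp}\,\sigma}x_b[\tilde T_b,B_\sigma]|0\rangle,\qquad \|W|\sigma\rangle\|\le C\rho\,E(\sigma).
$$

The Neumann series for the resolvent therefore converges outside the discs $|z-E|\le C\rho E$. Here $E\in\{0,1,2,\dots\}$ at charge zero and $E\in\{\frac12,\frac32,\dots\}$ at charge $\pm1$.

For $E=0,\frac12,1$, let $P$ be the Riesz projector of $\mathcal H$ on the circle $|z-E|=\frac14$, and let $\Pi$ be that of $H_0$. The series gives $\|P-\Pi\|\le C\rho$ and $\|H_0P\|\le C$, and the two projectors have equal rank.

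For $E=0$, this gives $P=|0\rangle\ell$, where $\ell$ is a functional of norm at most $C$. For real couplings, $\Omega$ is therefore the ground state at filling $n$, and $\ell(\psi)=\langle\Omega|e^S|\psi\rangle/\langle\Omega|\Omega\rangle$.

For $E=\frac12$ and $E=1$, each Fock state $|\alpha\rangle$ in the range of $\Pi$ has a unique dressed partner in the range of $P$,

$$
\psi_\alpha=P(\Pi P\Pi)^{-1}|\alpha\rangle,\qquad \Pi\psi_\alpha=|\alpha\rangle .
$$

We write $\psi_i^+$ for a doublon at $i$, $\psi_j^-$ for a holon at $j$, and $\psi_{ij}$ for the pair, with $i\ne j$. Let $h^+$, $h^-$ and $h$ be the matrices of $\mathcal H$ in these three bases. They are analytic in the couplings. Their norms, and the norms $\|H_0\psi_\alpha\|$, are bounded uniformly in $L$.

### Reduction to a single pair

Set $x_b=x$, let $O_r=a_r^\dagger a_0$, and let $P$ be the pair projector. We have $\partial_x\Omega=e^S(\partial_xS)|0\rangle$. Differentiating the normalized expectation value and using reflection symmetry, we find that the signal on the ring is

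$$
g_L(r,t)=2\,\mathrm{Re}\;\ell\big(\tilde O_r\,e^{-i\mathcal Ht}P\,\partial_xS|0\rangle\big).
$$

By translation invariance,

$$
e^{-i\mathcal Ht}P\,\partial_xS|0\rangle=\sum_{i}\sum_{d\ne0}u(d,t)\,\psi_{i,i+d},
$$

and $u$ is even in $d$. Cauchy's estimate gives $\|\partial_xS|0\rangle\|\le CL$ for $|x|\le\rho/2$. Hence $\sum_d|u(d,t)|\le Ce^{Ct}$.

We now use a linked-cluster argument [14]. The coefficient of a monomial of degree $m<L/4$ in the $x_b$ can be computed with all other bonds switched off. The ring then falls into segments, where an isolated site counts as a segment. The construction above applies to each of them.

By uniqueness, $S$ and $\mathcal H$ are sums over segments. The functional $\ell$ is the product of the segment functionals, each of which vanishes on charged states. A dressed state whose excitations lie in one segment is the dressed state of that segment, times $|0\rangle$ elsewhere. If $i$ and $j$ lie in different segments, $\psi_{ij}$ is the product of $\psi_i^+$ and $\psi_j^-$. Indeed, these products lie in the range of the relevant $P$ and have the required image under $\Pi$.

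If a quantity depends only on the couplings of one segment, the monomial contributes to it only when all its bonds lie in that segment. This has four consequences.

*(i) Bands.* The hopping amplitudes $\eta_\pm(d)=h^\pm_{d,0}$ vanish at orders $m<|d|$. So do $z_+(d)=\ell(\tilde a_0\psi_d^+)$ and $z_-(d)=\ell(\tilde a_0^\dagger\psi_d^-)$. With $\eta=\eta_++\eta_-$, the pair dispersion is $\omega(k)=\sum_d\eta(d)e^{-ikd}$. It is even, and it is real for real $x$.

*(ii) Interaction.* When $i$ and $j$ lie in different segments, $h$ acts on $\psi_{ij}$ as $h^++h^-$. Therefore

$$
i\partial_tu(d)=\sum_{d'\ne0}\big[\eta(d-d')+V_0(d,d')\big]u(d')\qquad(d\ne0),\tag{S6}
$$

where $V_0$ vanishes at order $m$ unless $|d|,|d'|\le m$. Through first order, $h=1+x\,\Pi\sum_bT_b\,\Pi$, which is free hopping with $d=0$ excluded. Thus $V_0$ starts at second order.

*(iii) Initial amplitude.* Write $\partial_xS=\sum_b\partial_{x_b}S$, and keep $b$ switched on together with the bonds of the monomial. The vector $P\,\partial_{x_b}S|0\rangle$ involves only the segment of $b$. Hence $u(d,0)$ vanishes at orders $m<|d|-1$. By Eq. (S5), its zeroth order is $\nu\,\delta_{|d|,1}$, where $\nu=\sqrt{n(n+1)}$.

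*(iv) Readout.* Consider the difference

$$
\ell(\tilde O_r\psi_{ij})-z_+(i)\,z_-(j-r).
$$

If $0$ and $r$ lie in different segments, it vanishes by factorization and charge conservation. If they lie in the same segment, both terms vanish unless $i$ and $j$ lie there too. This follows from charge conservation and from $\ell P=0$ in each segment. Consequently

$$
\sum_i\ell(\tilde O_r\psi_{i,i+d})=Z(r-d)+D(r,d),\qquad Z(d)=\sum_iz_+(i)\,z_-(i-d),
$$

where $D$ vanishes at order $m$ unless $|r|,|d|\le m$. At zeroth order, $Z(d)=\nu\,\delta_{d,0}$.

In each case, the coefficient of order $m$ is independent of $L$ once $L$ is large. At order $m$, the sums over $i$ defining $Z$ and $D$ have at most $4m+1$ nonzero terms. This follows from locality if $m<L/4$, and holds trivially otherwise. Cauchy's estimate thus bounds all coefficients by $C(m+1)(2/\rho)^m$.

For fixed $r$ and $t$, the expression inside the real part of $g_L$ is therefore bounded on $|x|\le\rho/4$, uniformly in $L$, and its Taylor coefficients stabilize. It converges as $L\to\infty$, and

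$$
g(r,t)=2\,\mathrm{Re}\sum_{d\ne0}\big[Z(r-d)+D(r,d)\big]u(d,t),\tag{S7}
$$

where $u$ solves Eq. (S6) on the infinite chain. For small $x>0$, the same estimates give

$$
\begin{gathered}
|\eta(d)|\le(Cx)^{|d|}\quad(d\neq0),\qquad |V_0(d,d')|\le Cx^2e^{-2|d|-2|d'|},\qquad |D(r,d)|\le Ce^{-2|r|-2|d|},\\
|u(d,0)-\nu\delta_{|d|,1}|+|Z(d)-\nu\delta_{d,0}|\le Cx\,e^{-2|d|}.
\end{gathered}\tag{S8}
$$

First-order hopping gives $\omega=1-px\cos k+O(x^2)$, uniformly for $|\mathrm{Im}\,k|\le1$. Hence $\omega'$ has a unique maximum, at which $\omega'''<0$. Also, $\omega'/(x\sin k)$ is analytic and bounded away from zero.

### Propagation front of the one-body correlation

The exclusion of $d=0$ is handled by the odd function $\chi(d)=\mathrm{sgn}(d)\,u(d)$, with $\chi(0)=0$. Equation (S6) becomes $i\partial_t\chi=\eta*\chi+\Sigma$. The source $\Sigma$ is odd, and for $d\ge1$

$$
\Sigma(d,t)=\sum_{d'\ge1}\big[2\eta(d+d')+V_0(d,d')+V_0(d,-d')\big]\chi(d',t).
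$$

Let $N(t)=\sum_{d\ge1}e^{-2d}|\chi(d,t)|$. Equation (S8) gives $|\Sigma(d,t)|\le Cx^2e^{-2|d|}N(t)$. Duhamel's formula reads

$$
\chi(t)=K(t)*\chi(0)-i\int_0^tK(t-t')*\Sigma(t')\,dt',\qquad K(d,t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikd-i\omega t}.\tag{S9}
$$

We control it with weighted dispersive estimates, of the kind known for discrete Schrödinger equations [15]. Van der Corput's lemma [16] bounds $\int e^{i\tau\varphi}f$ by $C\tau^{-1/j}\|f\|_{C^1}$ on an interval where $|\varphi^{(j)}|$ is bounded below, for $j\ge2$. Since $|\omega''|+|\omega'''|\ge x/C$, it gives

$$
|K(d,t)|\le C(1+xt)^{-1/3}.\tag{S10}
$$

Odd functions decay faster near the origin. For $d,d'\ge1$,

$$
K(d-d',t)-K(d+d',t)=\frac1\pi\int_{-\pi}^{\pi}\sin kd\,\sin kd'\;e^{-i\omega t}\,dk .
$$

The function $x\sin kd\,\sin kd'/\omega'$ is smooth, with $C^2$ norm at most $C(dd')^3$. One integration by parts therefore gains a factor $1/(xt)$. The remaining integral is bounded by $C(dd')^3(xt)^{-1/2}$, by the lemma near $k=0,\pi$ and by another integration by parts elsewhere. Hence

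$$
|K(d-d',t)-K(d+d',t)|\le C(dd')^3(1+xt)^{-3/2}.
$$

Inserting this in Eq. (S9) gives

$$
N(t)\le C(1+xt)^{-3/2}+Cx^2\int_0^t[1+x(t-t')]^{-3/2}N(t')\,dt'.
$$

Let $M$ be the supremum of $(1+xt)^{3/2}N(t)$ over any finite time interval starting at zero. The inequality implies $M\le C+CxM$, so $M\le C$ for small $x$. Thus

$$
|\Sigma(d,t)|\le Cx^2e^{-2|d|}(1+xt)^{-3/2}.\tag{S11}
$$

In particular $\chi$ is bounded. Equations (S7) and (S8) then give, for $r\ge1$,

$$
g(r,t)=2\,\mathrm{Re}\,(Z*\chi)(r,t)+O(e^{-2r}).\tag{S12}
$$

From now on $x$ is fixed, and constants in the limit $t\to\infty$ may depend on it. Let $\omega^*=\omega(k^*)$. When $r/t\to v_g$, the phase of $K(r,t)$ is stationary only near $k^*$. There the standard asymptotics for two merging stationary points [17] give, uniformly for bounded $\zeta$,

$$
K(r,t)=(\beta t)^{-1/3}e^{i(k^*r-\omega^*t)}\big[\mathrm{Ai}(\zeta)+o(1)\big].
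$$

Replacing $(r,t)$ by $(r-d,t-t')$, with $d$ and $t'$ fixed, multiplies the leading term by $e^{-ik^*d+i\omega^*t'}$.

By Eqs. (S10) and (S11), the times $t'>t/2$ contribute $O(t^{-5/6})$ to Eq. (S9). For $t'\le t/2$, the same bounds justify dominated convergence in the sums and in the time integral. Hence $Z*\chi$ has the asymptotics of $K$, multiplied by

$$
F=\hat Z(k^*)\Big[\hat\chi(k^*,0)-i\int_0^\infty e^{i\omega^*t'}\hat\Sigma(k^*,t')\,dt'\Big],\qquad \hat f(k)=\sum_df(d)e^{-ikd}.
$$

The integral is $O(x)$ by Eq. (S11). Equation (S8) and $k^*=\pi/2+O(x)$ then give $F=-2i\nu^2+O(x)$, which is nonzero. Taking the real part in Eq. (S12) proves Eq. (7).

For $v>v_g$, choose $\kappa\in(0,1]$ so small that $\mathrm{Im}\,\omega(k+i\kappa)\le\kappa v$ for all real $k$. Shifting the contour gives $|K(d,t)|\le e^{-\kappa(d-vt)}$. Equations (S9), (S11) and (S12) then prove Eq. (8).

### Velocities of the full chain

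Each band is nondegenerate at fixed momentum, so its Taylor coefficients are those of ordinary perturbation theory. At second order, a doublon or holon moves by zero or two sites. It moves by two sites through a single virtual process: a pair of energy 1 is created on the adjacent bond, and one member annihilates the original excitation. The amplitude is $-n(n+1)x^2$. Using $16n(n+1)=p^2-4$, we obtain

$$
\omega=1-px\cos k+x^2\Big[\text{const}-\frac{p^2-4}{4}\cos2k\Big]+O(x^3).
$$

The remainder is uniform in the strip $|\mathrm{Im}\,k|\le1$, so it may be differentiated. It follows that

$$
k^*=\frac\pi2-\frac{p^2-4}{p}\,x+O(x^2),\qquad \omega^*=1+O(x^2),
$$

$$
v_g=px+O(x^3),\qquad v_s^2=px-4x^2+O(x^3).
$$

These give the hierarchy for small $x$. They also give Eq. (9), because $R=k^*v_s^2/(\omega^*v_g)$, $y=px+O(x^2)$ and $\Phi(y)=\pi/2-y+O(y^2)$.

For $n=1$, the sum of Eqs. (24) and (25) of Ref. [10] is

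$$
\begin{aligned}
\omega={}&1+13x^2-\tfrac{513}{20}x^4-\big(6x-30x^3+\tfrac{3779}{50}x^5\big)\cos k-(8x^2-128x^4)\cos2k\\
&-(24x^3-552x^5)\cos3k-88x^4\cos4k-360x^5\cos5k+O(x^6).
\end{aligned}
$$

Expanding the harmonics in powers of $\cos k$ and squaring gives

$$
\omega^2=\alpha_0-2\alpha_1\cos k+\alpha_2\cos^2k+O(x^6),\tag{S13}
$$

$$
\alpha_0=1+42x^2-\tfrac{423}{10}x^4,\qquad \alpha_1=6x+24x^3-\tfrac{1508}{25}x^5,\qquad \alpha_2=4x^2+24x^4 .
$$

Without its remainder, Eq. (S13) is Eq. (2) with $v_s^2=\alpha_1-\alpha_2$ and $\lambda=\alpha_2/(4v_s^2)$. For $0<x\le0.1$ we have $\Delta^2>0.2$ and $v_s^2\ge5.6x$, so $\lambda\le x/5$. Also $v_g\ge\omega'(\pi/2)=\alpha_1/\sqrt{\alpha_0}$, so $y\ge\alpha_1/\alpha_0\ge4.2x$. The error in Eq. (3) is then at most $0.4x(1-3.3x)^2<0.018$, as stated in the main text.

Solving $\omega''(k^*)=0$ order by order gives, for the exact dispersion,

$$
k^*=\frac\pi2-\frac{16}3x-\frac{368}{81}x^3+O(x^4),\qquad \omega^*=1-11x^2+O(x^4),
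$$

$$
v_g=6x\Big[1-\frac{25}9x^2+O(x^4)\Big],\qquad v_s^2=6x\Big[1-\frac23x+4x^2-4x^3+O(x^4)\Big].
$$

The coefficient $25/9$ replaces the free-fermion value $16/9$ of Ref. [3]. Substituting these expansions into $R=k^*v_s^2/(\omega^*v_g)$ gives Eq. (10).
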